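\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\B}{\mathcal B}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Distinguishing graphs of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distinguishing number of a graph is the least number of colors in a vertex coloring that only the identity automorphism preserves. We determine this number, up to replacing finite values by $\aleph_0$, for every graph that contains no infinite half graph. In particular, countably many colors suffice for such a graph if it has infinite motion $m$ and at most $2^m$ vertices, and two suffice if it is also tree-like. When half graphs are allowed, the same hypotheses imply no bound at all. This refutes the Motion Conjecture for uncountable motion and answers a question of Imrich, Kalinowski, Lehner, Pil\'sniak and Stawiski.
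\end{abstract}

\section{Introduction}
\label{sec:intro}

A vertex coloring of a graph $G$ is distinguishing if the identity is the only automorphism that preserves it. The least possible number of colors is the distinguishing number $D(G)$, see \cite{ac,babai77}. One expects $D(G)$ to be small when the motion of $G$, the least number of vertices moved by a nontrivial automorphism, is large. Tucker \cite{tucker} conjectured that two colors suffice for connected locally finite graphs with infinite motion. Lehner \cite{growth} proved this under a bound on the growth. Babai \cite{babai22} proved it in full, and Lehner \cite{lc} extended Babai's theorem to locally compact permutation groups on countable sets.

This paper is about graphs with no restriction on their degrees or their cardinality. For these, infinite motion cannot be enough. If more than $2^{\aleph_0}$ rays start at a common vertex, then any coloring with countably many colors treats two of them alike. Cuno, Imrich and Lehner \cite{cil} proposed the following replacement for Tucker's conjecture.

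\begin{con}[Motion Conjecture]
\label{con:motion}
A connected graph $G$ with infinite motion $m$ and $|\Aut G|\le 2^m$ satisfies $D(G)\le 2$.
\end{con}

They proved it for $|\Aut G|\le m$. Building on work of Polat and Sabidussi \cite{ps}, Imrich, Kalinowski, Lehner, Pil\'sniak and Stawiski \cite{iklps} showed that two colors suffice for a tree with infinite motion $m$ and degrees at most $2^m$; see also \cite{iklps2}. They asked whether this remains true for tree-like graphs when $m$ is uncountable. Tree-like graphs with degrees at most $2^{\aleph_0}$ had been treated in \cite{ikt}. In the other direction, Lehner and M\"oller \cite{lm} found a countable graph with infinite motion that needs infinitely many colors. Their example does not address uncountable motion, nor whether the hypothesis of Conjecture~\ref{con:motion} bounds $D(G)$ at all.

We show that the answer depends on a single configuration. A \emph{half graph} in $G$ consists of vertices $a_0,a_1,\dots$ and $b_0,b_1,\dots$ such that $a_i$ is adjacent to $b_j$ if and only if $i<j$. Nothing is assumed about the edges among the $a_i$ or among the $b_j$. Locally finite graphs, trees, rayless graphs and line graphs contain no half graph. Neither do planar graphs, or more generally graphs that omit some $K_{n,\aleph_0}$ as a subgraph.

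The rays above are an example of a \emph{bundle}: a family of disjoint sets of vertices, any two of which can be interchanged without moving anything else. Its width is the size of the sets and its length is their number; the precise definition is in Section~\ref{sec:notions}. Our main result says that, in the absence of half graphs, bundles account for every uncountable distinguishing number.

\begin{thm}
\label{thm:main}
Let $G$ be a graph that contains no half graph, and let $\kappa$ be an infinite cardinal. Then $D(G)\le\kappa$ if and only if, for every $\nu$, each bundle of width $\nu$ in $G$ has length at most $\kappa^\nu$.
\end{thm}

\begin{cor}
\label{cor:motion}
Let $G$ contain no half graph and have infinite motion $m$. If every orbit of $\Aut G$ has at most $2^m$ vertices, then $D(G)\le\aleph_0$.
\end{cor}

The condition on orbits holds if $|\Aut G|\le 2^m$, and also if $G$ is connected with degrees at most $2^m$. The exclusion of half graphs is essential.

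\begin{thm}
\label{thm:counter}
For every infinite cardinal $\kappa$ there is a connected, tree-like graph $G$ whose motion is uncountable and equal to its number of vertices, and for which $D(G)>\kappa$.
\end{thm}

So Conjecture~\ref{con:motion} fails for uncountable motion, whatever cardinal is put in place of $2$, and the question from \cite{iklps} has a negative answer. Within any class defined by forbidden finite induced subgraphs, one of these two extremes occurs (Corollary~\ref{cor:dichotomy}).

For general graphs without half graphs, Corollary~\ref{cor:motion} falls short of the two colors in Conjecture~\ref{con:motion}. We do reach two colors in the following cases. The first is the corrected form of the question from \cite{iklps}. The second extends Babai's theorem \cite{babai77} on regular trees of infinite degree.

\begin{thm}
\label{thm:two}
We have $D(G)\le 2$ in each of the following cases.
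\begin{enumerate}
\item $G$ is tree-like, contains no half graph, and has infinite motion $m$ and degrees at most $2^m$.
\item $G$ is connected and regular of infinite degree, and any two vertices have only finitely many common neighbors.
\end{enumerate}
\end{thm}

Sections \ref{sec:notions} and \ref{sec:auxiliary} fix the terminology and develop the tools. Section~\ref{sec:proof} explains the idea behind Theorem~\ref{thm:main} and then proves it. Theorem~\ref{thm:two} is derived in Section~\ref{sec:two}, and the examples are constructed in Section~\ref{sec:examples}. All proofs are self-contained and use only the usual axioms of set theory, including choice.

\section{Notions and notations}
\label{sec:notions}

Graphs are simple and may have any cardinality. We write $V$ for the vertex set of $G$, $x\sim y$ for adjacency, $N(x)$ for the set of neighbors of $x$, and $G[X]$ for the subgraph induced by $X$. The symbol $\sd$ denotes symmetric difference. Vertices with $a_i\sim b_j$ if and only if $i\le j$ also yield a half graph, by a shift of the indices.

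A \emph{labeled graph} is a graph together with an arbitrary function $\ell$ on its vertices. Its automorphisms are required to preserve $\ell$. Labels are given in advance, whereas colors are ours to choose. A graph is regarded as a labeled graph with constant $\ell$.

A \emph{bundle} of \emph{width} $\nu\ge1$ and \emph{length} $\tau$ consists of pairwise disjoint sets $A_i\subseteq V$, $i<\tau$, and bijections $f_i\colon A\to A_i$ from a set $A$ of size $\nu$, subject to the following condition. For all $i\ne j$, the permutation that exchanges $f_i(a)$ with $f_j(a)$ for each $a\in A$, and fixes all other vertices, is an automorphism. We call these permutations the \emph{swaps} of the bundle. A labeled graph is \emph{$\kappa$-admissible} if $\tau\le\kappa^\nu$ holds for each of its bundles.

For $M\subseteq V$ let $\B(M)$ be the Boolean algebra of subsets of $V$ generated by the sets $N(y)$ with $y\in M$. Each member of $\B(M)$ lies in $\B(F)$ for some finite $F\subseteq M$. Whether a vertex $x$ belongs to it depends only on $N(x)\cap M$. An infinite set $M$ is \emph{closed} if every $Z\in\B(M)$ satisfies
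\[
Z\subseteq M \qquad\text{or}\qquad |Z\cap M|=|M|.
\]
In particular, a closed set $M$ meets every nonempty member of $\B(M)$. Hence, given $x\in V$ and finitely many members of $\B(M)$, some vertex of $M$ lies in exactly the same ones as $x$.

Finally, let $G$ be connected with a root $v_0$, and let $S(n)$ be the sphere of radius $n$ about $v_0$. If $v\in S(n)$ and $w\in S(n+1)$ are adjacent, then $v$ is a \emph{parent} of $w$. Following \cite{ikt}, $G$ is \emph{tree-like} if the root can be chosen so that every vertex is the only parent of some vertex.

\section{Auxiliary results}
\label{sec:auxiliary}

We begin by exhausting an uncountable graph with smaller closed sets. An increasing chain $(M_\alpha)$ is \emph{continuous} if $M_\delta=\bigcup_{\alpha<\delta}M_\alpha$ for each limit index $\delta$.

\begin{lem}
\label{lem:chain}
Let $\lambda=|V|$ be uncountable. Then $V$ is the union of a continuous chain $(M_\alpha)_{\alpha<\cf\lambda}$ of closed sets of size less than $\lambda$, such that
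\begin{enumerate}
\item if $\lambda=\nu^+$, then $|M_\alpha|=\nu$ for all $\alpha$,
\item if $\lambda$ is a limit cardinal, then $|M_{\alpha+1}|>|M_\alpha|$ for all $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Every infinite set $X$ lies in a closed set of the same size. Indeed, for each $Z\in\B(X)$ add all of $Z$ to $X$ if $|Z|\le|X|$, and add $|X|$ elements of $Z$ otherwise. Repeat this $\omega$ times and take the union.

Write $V=\bigcup_{\alpha<\cf\lambda}V_\alpha$ with $|V_\alpha|<\lambda$. Choose closed sets $M_0$ and $M_{\alpha+1}\supseteq M_\alpha\cup V_\alpha$ of the required sizes, and take unions at limits. For a limit $\delta<\cf\lambda$ we have $|M_\delta|=\sup_{\alpha<\delta}|M_\alpha|<\lambda$ in both cases. If $Z\in\B(M_\delta)$ is not contained in $M_\delta$, then $|Z\cap M_\alpha|=|M_\alpha|$ for all sufficiently large $\alpha<\delta$. So $M_\delta$ is closed.
\end{proof}

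The next two lemmas are the only places in the proof of Theorem~\ref{thm:main} where half graphs matter. They are standard facts of stability theory: definability of types, symmetry, and the finiteness of forking chains. See Shelah \cite{shelah}, and Ben Yaacov \cite{by} for the setting in which only infinite half graphs are excluded. We give direct proofs.

\begin{lem}
\label{lem:def}
Suppose that $G$ contains no half graph, and let $M$ be closed.
\begin{enumerate}
\item For each $x\in V$ there is a unique $x^M\in\B(M)$ with $x^M\cap M=N(x)\cap M$.
\item For all $x,y\in V$ we have $y\in x^M$ if and only if $x\in y^M$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric difference of two candidates for $x^M$ is a member of $\B(M)$ that misses $M$, so it is empty. This gives uniqueness.

For existence it suffices to find a finite $F\subseteq M$ such that, for $y\in M$, the set $N(y)\cap F$ determines whether $y\sim x$. Suppose there is none. Choose $y_n,y_n',x_n\in M$ recursively as follows. The vertices $y_n$ and $y_n'$ have the same neighbors among $x_0,\dots,x_{n-1}$, while $y_n\sim x$ and $y_n'\not\sim x$. The vertex $x_n$ has the same neighbors as $x$ among $y_0,y_0',\dots,y_n,y_n'$. By Ramsey's theorem we may pass to a subsequence on which $x_i\sim y_j$ holds either for all $i<j$ or for no $i<j$. In the first case, $x_i\sim y_j'$ if and only if $i<j$. In the second, $y_j\sim x_i$ if and only if $j\le i$. Both cases give a half graph.

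For the second statement choose $y_0,x_0,y_1,x_1,\ldots\in M$ in this order. Let $y_n$ lie in the same sets as $y$ among $x^M,N(x_0),\dots,N(x_{n-1})$. Let $x_n$ lie in the same sets as $x$ among $y^M,N(y_0),\dots,N(y_n)$. Then
\begin{align*}
&x_i\sim y_j\iff x_i\sim y\iff x_i\in y^M\iff x\in y^M &&\text{for } i<j,\\
&x_i\sim y_j\iff x\sim y_j\iff y_j\in x^M\iff y\in x^M &&\text{for } i\ge j.
\end{align*}
If the two conditions on the right differed, we would have a half graph.
\end{proof}

One may think of $x^M$ as the neighborhood that $M$ predicts for $x$. It depends only on $N(x)\cap M$. As $M$ grows, the prediction is revised only finitely often.

\begin{lem}
\label{lem:changes}
Suppose that $G$ contains no half graph, let $(M_\alpha)$ be a continuous chain of closed sets, and let $x\in V$. For each index $\alpha$ the number
\[
d_\alpha(x)=\bigl|\{\gamma<\alpha\mid x^{M_\gamma}\ne x^{M_{\gamma+1}}\}\bigr|
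\]
is finite and depends only on $N(x)\cap M_\alpha$. If $\beta\le\alpha$ and $d_\beta(x)=d_\alpha(x)$, then $x^{M_\beta}=x^{M_\alpha}$.
\end{lem}

\begin{proof}
Let $\delta$ be a limit index. The set $x^{M_\delta}$ lies in $\B(M_\gamma)$ for all sufficiently large $\gamma<\delta$, so by uniqueness it equals $x^{M_\gamma}$ for these $\gamma$. Hence the places where $x^{M_\gamma}$ changes do not accumulate at $\delta$. An infinite set of ordinals below $\alpha$ accumulates at some $\delta\le\alpha$, so $d_\alpha(x)$ is finite. It is determined by the sets $x^{M_\gamma}$ with $\gamma\le\alpha$, and thus by $N(x)\cap M_\alpha$. The last claim follows by induction on $\alpha$, using the first observation at limit steps.
\end{proof}

Our last tool shows that admissibility survives the passage to closed sets. For $X\subseteq M\subseteq V$ let $G[M]/X$ be the graph $G[M\setminus X]$, with $x$ labeled by the pair $(\ell(x),N(x)\cap X)$. Its automorphisms are exactly the restrictions of those automorphisms of $G[M]$ that fix $X$ pointwise.

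\begin{lem}
\label{lem:inherit}
Let $G$ be a $\kappa$-admissible labeled graph, where $\kappa$ is infinite. If $M$ is closed and $X\subseteq M$, then $G[M]/X$ is $\kappa$-admissible.
\end{lem}

\begin{proof}
Suppose that $G[M]/X$ has a bundle of width $\nu$ and length $\tau>\kappa^\nu$. It is also a bundle of $G[M]$, and $\nu<\tau\le|M|$. For $i\ne j$ and $a\in A$ consider
\[
Z=N(f_i(a))\sd N(f_j(a))\in\B(M).
\]
The swap of $A_i$ and $A_j$ is an automorphism of $G[M]$, so $Z\cap M\subseteq A_i\cup A_j$. Thus $|Z\cap M|<|M|$, and $Z\subseteq M$ because $M$ is closed. So every vertex outside $M$ is adjacent to both or to neither of $f_i(a)$ and $f_j(a)$. The swaps therefore extend by the identity to automorphisms of $G$, which contradicts admissibility.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

We first describe the idea. Lemma~\ref{lem:chain} cuts the graph into layers $M_{\alpha+1}\setminus M_\alpha$. Each layer is smaller than $G$, so by induction it has a distinguishing coloring relative to the layers before it. The difficulty is that an automorphism need not respect the layers, and there are too many of them to give each its own color.

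Instead, each vertex records one integer: the number of times its predicted neighborhood is revised before its own layer is reached. This resembles the familiar fact that an acyclic orientation of a finite graph is determined by its indegrees. Once $M_\beta$ is known to be fixed, we can recognize the vertices whose prediction is already final. Join two of them if the prediction about their adjacency is wrong. It turns out that no edge of this auxiliary graph runs between different layers.

It remains to tell the components in the current layer from those in later layers. Components with no wrong predictions leading out of them form bundles, and the hypothesis provides enough colorings for these. Every other component of the current layer is as large as the whole layer, which leaves room to mark it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a bundle has width $\nu$ and length greater than $\kappa^\nu$. For any coloring $c$ with $\kappa$ colors, two of the maps $c\circ f_i$ coincide, and the corresponding swap preserves $c$. So the condition is necessary.

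For the converse we show, by induction on $\lambda=|V|$, that every $\kappa$-admissible labeled graph $G$ without a half graph has a distinguishing coloring with $\kappa$ colors. If $\lambda\le\kappa$, take an injective coloring. So let $\lambda>\kappa$, take a chain $(M_\alpha)$ as in Lemma~\ref{lem:chain}, and call the sets $P_\alpha=M_{\alpha+1}\setminus M_\alpha$ \emph{layers}. They partition $V\setminus M_0$. We will define four colorings $c,d,b,e$ and combine them at the end.

\medskip\noindent\emph{Step 1: the colorings $c$ and $d$.}
By Lemma~\ref{lem:inherit} and induction, there is a map $c\colon V\to\kappa$ that is distinguishing on $G[M_0]$ and on each $G[M_{\alpha+1}]/M_\alpha$. For $x\in P_\alpha$ put
\[
d(x)=d_\alpha(x),\qquad x^*=x^{M_\alpha},\qquad L(x)=N(x)\sd x^*.
\]
Note that $L(x)$ lies in $\B(M_{\alpha+1})$ and is disjoint from $M_\alpha$.

\medskip\noindent\emph{Step 2: cells.}
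For each index $\beta$ let
\[
R_\beta=\{x\in V\setminus M_\beta\mid d_\beta(x)=d(x)\}.
\]
This set contains $P_\beta$. By Lemma~\ref{lem:changes} we have $x^*=x^{M_\beta}$ for all $x\in R_\beta$. So by Lemma~\ref{lem:def}, the relation $y\in L(x)$ is symmetric on $R_\beta$. Ignoring loops, it defines a graph on $R_\beta$, whose components we call \emph{$\beta$-components}.

If $y\in L(x)$, then the layer of $y$ is not earlier than that of $x$. By symmetry, every $\beta$-component lies in a single layer. For $\beta\le\beta'\le\gamma$ we have $R_\beta\cap P_\gamma\subseteq R_{\beta'}$, and hence
\begin{equation}
\label{eq:nested}
\text{each $\beta$-component in $P_\gamma$ is contained in a $\beta'$-component.}
\end{equation}

The $\beta$-components that lie in $P_\beta$ are the \emph{cells} of $P_\beta$. They partition $P_\beta$. A cell $K$ is \emph{sealed} if $L(x)\subseteq K$ for all $x\in K$, and \emph{open} otherwise. We claim that
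\begin{equation}
\label{eq:large}
\text{every open cell $K$ of $P_\beta$ has size $|M_{\beta+1}|$.}
\end{equation}
Indeed, for $x\in K$ we have $L(x)\cap M_{\beta+1}\subseteq K$. If $L(x)\not\subseteq K$, then $L(x)\not\subseteq M_{\beta+1}$, and so $|L(x)\cap M_{\beta+1}|=|M_{\beta+1}|$ because $M_{\beta+1}$ is closed.

A \emph{similarity} is a bijection $f$ between two subsets of $V\setminus M_0$ that preserves adjacency, non-adjacency and labels, and satisfies $f(x)^*=x^*$ for all $x$. Inverses and compositions of similarities are similarities. We claim that
\begin{equation}
\label{eq:rigid}
\text{a similarity of a cell onto itself that preserves $c$ is the identity.}
\end{equation}
Let $f$ be such a similarity of a cell $K\subseteq P_\beta$. Let $x\in K$ and $y\in M_{\beta+1}\setminus K$. Then $y$ lies neither in $L(x)$ nor in $L(f(x))$, so
\[
x\sim y\iff y\in x^*\iff y\in f(x)^*\iff f(x)\sim y.
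\]
Thus $f$ extends by the identity to an automorphism of $G[M_{\beta+1}]$ that fixes $M_\beta$ pointwise and preserves $c$. It is trivial by the choice of $c$.

\medskip\noindent\emph{Step 3: sealed cells.}
Let $f\colon K\to K'$ be a similarity between distinct sealed cells. We check that the involution given by $f$ on $K$, by $f^{-1}$ on $K'$ and by the identity elsewhere is an automorphism of $G$. We may assume that $K\subseteq P_\beta$ and $K'\subseteq P_\gamma$ with $\beta\le\gamma$.

Pairs inside $K$ or inside $K'$ cause no problem. For $x\in K$ and $z\notin K\cup K'$, both $x\sim z$ and $f(x)\sim z$ are equivalent to $z\in x^*$. It remains to show that $x\sim f(y)$ if and only if $f(x)\sim y$, for $x,y\in K$. These two conditions say that $f(y)\in x^*$ and that $y\in x^*$, respectively. Now $x^*\in\B(M_\beta)$, and
\[
N(f(y))\cap M_\beta=f(y)^*\cap M_\beta=y^*\cap M_\beta=N(y)\cap M_\beta.
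\]
So the two conditions are equivalent, as required.

Consider a similarity class $\{K_i\mid i<\tau\}$ of sealed cells, taken across all layers, and fix similarities $f_i\colon K_0\to K_i$. By what we have just shown, these form a bundle. Hence $\tau\le\kappa^{|K_0|}$, and there are pairwise distinct maps $h_i\colon K_0\to\kappa$. Define
\[
b(f_i(x))=(c(x),h_i(x))\qquad\text{for }x\in K_0.
\]
Do this for every class, and let $b$ be constant on all remaining vertices. If a similarity $f\colon K_i\to K_j$ preserves $b$, then $f_j^{-1}ff_i$ preserves $c$, so it is the identity by \eqref{eq:rigid}. It follows that $h_i=h_j$, that is, $i=j$. Therefore
\begin{equation}
\label{eq:sealed}
\text{no similarity between distinct sealed cells preserves $b$.}
\end{equation}

\medskip\noindent\emph{Step 4: open cells.}
We define $e\colon V\setminus M_0\to\{0,1\}$ with the following property.
\begin{equation}
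\label{eq:open}
\parbox{0.82\textwidth}{If $K$ is an open cell of $P_\beta$ and $K'$ is a $\beta$-component in a layer $P_\gamma$ with $\gamma>\beta$, then no similarity $K\to K'$ preserves both $c$ and $e$.}
\end{equation}

First let $\lambda=\nu^+$. We define $e$ on $P_\gamma$ by recursion on $\gamma$. For a given $\gamma$ there are at most $\nu$ triples $(\beta,K,K')$ as in \eqref{eq:open}. By \eqref{eq:rigid}, each admits at most one similarity $f\colon K\to K'$ that preserves $c$. If there is one, then $|K'|=\nu$ by \eqref{eq:large}. So we can choose a vertex $x\in K'$ for each such triple, with different vertices for different triples. Put $e(x)=1-e(f^{-1}(x))$ for the chosen vertices, and $e=0$ on the rest of $P_\gamma$. Then \eqref{eq:open} holds.

Now let $\lambda$ be a limit cardinal. Call two vertices of $P_\gamma$ equivalent if they are equal, or if for some $\beta<\gamma$ they lie in a common $\beta$-component of size at most $|M_\gamma|$. By \eqref{eq:nested}, this is an equivalence relation and each class is contained in a cell. A vertex lies in at most one $\beta$-component for each $\beta<\gamma$, and $|\gamma|\le|M_\gamma|$. So each class has size at most $|M_\gamma|$. Let $e$ take the value $1$ on exactly one vertex of every class, in every layer.

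Let $K$ and $K'$ be as in \eqref{eq:open}, and suppose that there is a bijection between them. Since $|K|=|M_{\beta+1}|>|M_\beta|$, the cell $K$ is a union of infinitely many classes, so $e$ takes the value $1$ infinitely often on $K$. On the other hand $|K'|=|M_{\beta+1}|\le|M_\gamma|$, so $K'$ lies in a single class, and $e$ takes the value $1$ at most once on $K'$. Again \eqref{eq:open} holds.

\medskip\noindent\emph{Step 5: conclusion.}
Color each $x\in M_0$ with $c(x)$, and each other vertex with the quadruple $(c(x),d(x),b(x),e(x))$, using disjoint palettes for the two parts. This takes at most $\kappa$ colors. Let $\varphi$ be an automorphism that preserves the coloring. We show by induction on $\beta$ that $\varphi$ fixes $M_\beta$ pointwise. For $\beta=0$ this holds because $\varphi$ maps $M_0$ onto itself and preserves $c$. Limit steps follow from continuity.

Suppose that $\varphi$ fixes $M_\beta$ pointwise. Then it maps every member of $\B(M_\beta)$ onto itself, and $\varphi(x)$ has the same neighbors in $M_\beta$ as $x$. Consequently $\varphi(x)^{M_\beta}=x^{M_\beta}$ and $d_\beta(\varphi(x))=d_\beta(x)$. As $\varphi$ preserves $d$, it maps $R_\beta$ onto itself. For $x\in R_\beta$ we obtain
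\[
\varphi(x)^*=x^*\qquad\text{and}\qquad L(\varphi(x))=\varphi(L(x)).
\]
So $\varphi$ maps each cell $K$ of $P_\beta$ onto a $\beta$-component, and does so by a similarity.

If $K$ is open, then $\varphi(K)\subseteq P_\beta$ by \eqref{eq:open}. If $K$ is sealed, then $L(y)\subseteq\varphi(K)$ for all $y\in\varphi(K)$. Together with \eqref{eq:nested}, this shows that $\varphi(K)$ is a sealed cell of the layer in which it lies. Hence $\varphi(K)=K$ by \eqref{eq:sealed}.

Thus $\varphi(P_\beta)\subseteq P_\beta$, and the same argument applies to $\varphi^{-1}$. So $\varphi$ restricts to an automorphism of $G[M_{\beta+1}]/M_\beta$ that preserves $c$. This restriction is trivial, which completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:motion}]
Take a bundle of width $\nu$ and length $\tau\ge2$. A swap moves $2\nu$ vertices, so $\nu\ge m$. For fixed $a$ the vertices $f_i(a)$ lie in one orbit, so $\tau\le2^m\le\aleph_0^\nu$. Now apply Theorem~\ref{thm:main} with $\kappa=\aleph_0$.
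\end{proof}

\section{Two colors}
\label{sec:two}

The proof above needs each vertex to display an integer. In the graphs of Theorem~\ref{thm:two}, two colors can achieve this. In the first case we give separate tasks to separate spheres, as in \cite{growth}, and we mark the root as in \cite{babai22}. In the second we count black neighbors, much as black edges are counted in \cite{edges}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
In each case we start from a distinguishing coloring $c\colon V\to\mathbb N$. We then color the vertices black and white so that every automorphism preserving black and white also preserves $c$.

In the first case $c$ exists by Corollary~\ref{cor:motion}. Call $w$ a \emph{descendant} of $v$ if there is a path from $v$ to $w$ on which each vertex is the only parent of the next. A vertex of $S(n)$ has descendants in all later spheres, and distinct vertices of $S(n)$ have no common descendant. Choose an injective map $t$ from $\mathbb N\times\mathbb N$ to the odd integers such that $t(n,k)\ge n+3$ for all $n,k$. Color the spheres $S(2),S(4),\dots$ black. For each $n$ and each $v\in S(n)$, color one descendant of $v$ in $S(t(n,c(v)))$ black. All other vertices are white.

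Every vertex of $S(1)$ has a neighbor in $S(2)$, and every vertex in a later odd sphere has a black parent. So $v_0$ is the only white vertex without a black neighbor. An automorphism that preserves the coloring therefore fixes $v_0$, and preserves the spheres and the descendant relation. For $v\in S(n)$, the value $c(v)$ is the only $k$ such that $v$ has a black descendant in $S(t(n,k))$. So the automorphism preserves $c$.

In the second case let $\lambda$ be the degree, so that $|V|=\lambda$. There is no half graph, since $a_0$ and $a_1$ would have infinitely many common neighbors. An automorphism taking $u$ to $v\ne u$ moves all $\lambda$ vertices of $N(u)\setminus N(v)$. So $c$ exists by Corollary~\ref{cor:motion}.

Enumerate $V=\{v_\alpha\mid\alpha<\lambda\}$ and start with all vertices white. At step $\alpha$, turn white neighbors of $v_\alpha$ black, one at a time, until $v_\alpha$ has exactly $c(v_\alpha)+2$ black neighbors. In doing so, never choose a neighbor of a vertex $u\ne v_\alpha$ that already has at least two black neighbors. This is possible. At any moment fewer than $\lambda$ vertices are black, so there are fewer than $\lambda$ such vertices $u$, and each of them excludes only finitely many neighbors of $v_\alpha$. The rule ensures that a vertex has at most two black neighbors before its own step, and gains none after it. In the end each $v$ has exactly $c(v)+2$ black neighbors, so the coloring determines $c$.
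\end{proof}

\section{Graphs that contain half graphs}
\label{sec:examples}

The graph of Lehner and M\"oller \cite{lm} is a half graph indexed by the rationals. It rests on the fact, due to Laflamme, Nguyen Van Th\'e and Sauer \cite{lns}, that no finite coloring distinguishes the ordered set $\mathbb Q$. We follow the same plan, with one of Hausdorff's $\eta_\alpha$-sets \cite{hausdorff} in place of $\mathbb Q$.

\begin{lem}
\label{lem:order}
For every infinite cardinal $\kappa$ there is a dense linear order $Q$ without endpoints such that $Q$ and all its open intervals have size $2^\kappa$, and every coloring of $Q$ with $\kappa$ colors is preserved by a nontrivial order automorphism.
\end{lem}

\begin{proof}
For $\alpha<\kappa^+$ let $Q_\alpha$ be the set of maps $\kappa^+\to\{-1,0,1\}$ that vanish from $\alpha$ onwards. Let $Q=\bigcup_{\alpha<\kappa^+}Q_\alpha$, ordered lexicographically. Then $|Q|=2^\kappa$. Call a subset of $Q$ \emph{short} if it contains no strictly monotone sequence of length $\kappa^+$. Finite unions of short sets are short. Each $Q_\alpha$ is short: by induction on $\xi\le\alpha$ and the regularity of $\kappa^+$, the restrictions to $\xi$ of a monotone $\kappa^+$-sequence are eventually constant.

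We claim that if $X,Y$ are short and $X<Y$, then there is a point strictly between them. Passing to a cofinal subset of $X$ and a coinitial subset of $Y$, we may assume that both have size at most $\kappa$, and so lie in some $Q_\alpha$. The order $Q_\alpha$ is complete. Let $s$ be the supremum of $X$ in $Q_\alpha$, and change its value at $\alpha$ to $-1$ if $s\in Y$, and to $1$ otherwise. The resulting point lies strictly between $X$ and $Y$.

It follows that $Q$ is dense without endpoints, and that there is a whole open interval between any such $X$ and $Y$. If $u<x<v$ all lie in $Q_\alpha$, then every point that agrees with $x$ below $\alpha$ lies between $u$ and $v$. So open intervals have size $2^\kappa$.

Now let $c\colon Q\to\kappa$. Go through the colors in turn, and at each step shrink the current interval so that it omits that color, if this is possible. At limit steps, including the last one, the claim provides an interval inside all the earlier ones. We end with an interval $I=(u,v)$ in which every color is either absent or dense.

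Choose distinct points $p,q\in I$ of the same color, and let $f$ be the partial map that fixes $u$ and $v$ and sends $p$ to $q$. Suppose that $f$ has been extended to a partial map of $[u,v]$ that preserves order and colors and has short domain. Let $x\in I$ lie outside the domain. The images of the parts of the domain below and above $x$ are short. So there is an interval between them, and it contains a point of color $c(x)$, to which we may send $x$. In the same way we can add any point of $I$ to the range.

In round $\alpha<\kappa^+$, add the points of $I\cap Q_\alpha$ one at a time, first to the domain and then to the range. Throughout this round the domain is contained in $\{u,v,p\}\cup Q_\alpha\cup f^{-1}(Q_\alpha)$, so it stays short. The result is a nontrivial automorphism of $[u,v]$ that preserves $c$. Extend it by the identity to $Q$.
\end{proof}

Given such an order $Q$, let $H$ be a graph with vertices $x^+$ and $x^-$ for $x\in Q$, in which $x^+\sim y^-$ if and only if $x<y$. Each of the two sides may be either a clique or an independent set, so there are four versions of $H$.

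\begin{lem}
\label{lem:H}
Each version of $H$ is connected, has order and motion $2^\kappa$, and satisfies $D(H)>\kappa$.
\end{lem}

\begin{proof}
Any two vertices $x^+,y^+$ have a common neighbor, and every $z^-$ has a neighbor on the other side. So $H$ is connected.

An automorphism taking $u$ to $v\ne u$ moves every vertex of $N(u)\sd N(v)$, and we check that this set has size $2^\kappa$. If $u$ and $v$ are on the same side, use the vertices of the other side that lie between them. If $u=x^+$ and $v=y^-$, then $v$ is adjacent to all or to none of the vertices $z^-$ with $z\ne y$. Accordingly, use those with $z<x$ or those with $z>x$.

Finally, a coloring $c$ of $H$ with $\kappa$ colors gives the coloring $x\mapsto(c(x^+),c(x^-))$ of $Q$. A nontrivial order automorphism that preserves it acts on both sides of $H$ and preserves $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
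Construct $H$ for the cardinal $\kappa^{\aleph_0}$. Attach a ray to each vertex of $H$, and add a root $v_0$ adjacent to all vertices of $H$. The resulting graph $G$ is tree-like and has as many vertices as $H$. Its vertices of infinite degree are $v_0$ and those of $H$, and among these only $v_0$ has no neighbor of finite degree. So the automorphisms of $G$ are exactly the unique extensions of the automorphisms of $H$. In particular, the motion of $G$ equals its order.

A coloring of $G$ with $\kappa$ colors assigns to each vertex of $H$ the sequence of colors along its ray, starting at that vertex. This is a coloring of $H$ with $\kappa^{\aleph_0}$ colors. By Lemma~\ref{lem:H} it is preserved by a nontrivial automorphism, whose extension preserves the coloring of $G$.
\end{proof}

Together with the main result, these examples leave no intermediate behavior among hereditary classes.

\begin{cor}
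\label{cor:dichotomy}
Let $\mathcal C$ be the class of all graphs that have no induced subgraph in some given set of finite graphs. Then exactly one of the following holds.
\begin{enumerate}
\item Every $G\in\mathcal C$ with infinite motion $m$ and at most $2^m$ vertices has $D(G)\le\aleph_0$.
\item For every cardinal $\kappa$ there is a connected infinite $G\in\mathcal C$ whose motion equals its order and for which $D(G)>\kappa$.
\end{enumerate}
The first alternative holds if and only if no member of $\mathcal C$ contains a half graph.
\end{cor}

\begin{proof}
The alternatives exclude each other. If no member contains a half graph, then the first holds by Corollary~\ref{cor:motion}.

Suppose that some member contains a half graph. The $a_i$ are pairwise distinct, and so are the $b_j$. By Ramsey's theorem we may assume that each side is a clique or an independent set, and that whether $a_i=b_j$ depends only on the order relation between $i$ and $j$. Equality for $i\ne j$ would contradict distinctness. Equality for $i=j$ would contradict $a_0\sim b_1$ and $a_1\not\sim b_0$. So the sides are disjoint. Every finite induced subgraph of the corresponding version of $H$ is then an induced subgraph of this member. Hence that version of $H$ lies in $\mathcal C$ for every infinite $\kappa$, and Lemma~\ref{lem:H} gives the second alternative.
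\end{proof}

We have not decided whether $\aleph_0$ can be replaced by $2$ in the first alternative, or in Corollary~\ref{cor:motion}. By Theorem~\ref{thm:main}, it would be enough to show that a graph with infinite motion, no half graph and a countable distinguishing coloring also has a distinguishing coloring with two colors.

\end{document}
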